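# Minimax posterior contraction in sparse factor models with many factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation in operator norm of a covariance matrix $\Sigma=\Lambda\Lambda^{T}+\sigma^2I_p$ from $n\le p$ Gaussian observations, when $\Lambda$ is well conditioned and each of its $k$ columns has at most $s$ nonzero entries. Existing bounds grow at least like $\sqrt k$, and whether this is necessary has been an open question. We show that it is not. Let $c=\|\Sigma\|_2$, $s\ge2$ and $p\ge(sk)^2$, and let $sk\log p$ be at most a small multiple of $n$. The squared minimax rate is then
$$\frac{c^2k+c\sigma^2s\,(\log p+\sqrt{k\log p})}{n}$$
whenever $\log p\gtrsim(\log k)^2$. In the remaining cases we determine the rate to within a factor $(\log k)^{1/4}$. Under the assumptions of Pati, Bhattacharya, Pillai and Dunson (2014), with $\log p\gtrsim(\log n)^2$, a prior depending only on $n$ and $p$ gives a posterior that recovers $k$ and contracts at exactly this rate. The prior is obtained from a fixed point argument.

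## 1. Introduction

When variables far outnumber observations, a covariance matrix can be estimated only under structural assumptions. Sparse factor models explain the dependence by a modest number of latent factors, each acting on its own small group of variables. The observations are
$$y_i=\Lambda\eta_i+\sigma z_i,\qquad \eta_i\sim\mathrm N_k(0,I),\quad z_i\sim \mathrm N_p(0,I),\qquad i=1,\dots,n,\tag{1.1}$$
with all $\eta_i,z_i$ independent, so that $y_i\sim \mathrm N_p(0,\Sigma)$ with $\Sigma=\Lambda\Lambda^T+\sigma^2I_p$. Each column of $\Lambda$ has at most $s$ nonzero entries, and the supports may differ between columns. We ask how fast a posterior can concentrate around $\Sigma$ in operator norm as $k$ grows. Write $c$ for the order of the largest eigenvalue of $\Sigma$.

Pati, Bhattacharya, Pillai and Dunson [18] proved contraction at the rate
$$c\,k^{3/2}\sqrt{\frac{s\log p}{n}}\sqrt{\log n}\tag{1.2}$$
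for point mass mixture priors and for a continuous shrinkage prior. They left open the minimax rate for growing $k$. Gao and Zhou [9] reached $\sqrt{sk\log p/n}$ for orthogonal columns, bounded eigenvalues and $k\lesssim\log p$. They state the optimality of that rate as an open problem in their Section 4.1. Ohn and Kim [16] obtain a rate that is optimal for bounded $k$, and Vu and Lei [21] study column sparsity under Frobenius loss.

More is known when all columns share one small support. Cai, Ma and Wu [3] found the minimax rate in that case, and posterior rates appear in [17, 22, 23]. In our setting the union of the supports can have $sk$ elements, so these results give at best the squared rate $\{c^2k+c\sigma^2sk\log(ep/sk)\}/n$. To our knowledge, every existing upper bound for the column-sparse model contains the product $sk$.

We show that the right dependence is $s\sqrt k$. The minimax rate is
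$$\varepsilon_n^*=\left\{\frac{c^2k+c\sigma^2s\,(\log p+\sqrt{k\log p})}{n}\right\}^{1/2}\tag{1.3}$$
in the range described in the abstract, and an adaptive posterior attains it. For $c\asymp\sigma^2$ there are three regimes.

| Number of factors | Order of $n(\varepsilon_n^*/c)^2$ |
|---|---|
| $k\le\log p$ | $s\log p$ |
| $\log p\le k\le s^2\log p$ | $s\sqrt{k\log p}$ |
| $k\ge s^2\log p$ | $k$ |

The first line answers the question of [9] for $p\ge n$: up to $\log p$ factors can be estimated at the price of one. In the second regime the error grows like $k^{1/4}$.

The upper bound rests on one observation. A preliminary estimate of the loadings has a squared Frobenius error of order $sk$, in units of $\sigma^2/n$ and up to logarithms. In any one direction, this error can be reproduced from $r$ columns of $\Lambda$, up to a squared remainder $sk/r$. Those columns involve only $rs$ variables, so they can be searched for at a cost $rs$. The two costs balance at $r=\sqrt k$.

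Several tools come from earlier work. The approximation by $r$ columns is Maurey's empirical method [19]. Regression on estimated factors, to reduce to a Gaussian mean problem, is used in [2], and simultaneous constraints over small sets of variables in [3]. Our preliminary fits are Yatracos estimators [24], applied to structured Gaussian families as in [7]. The lower bound combines Assouad's method with mixtures, in the spirit of [4], and uses a second moment calculation of the kind found in [13].

The operator norm is not the metric in which likelihoods are separated, and optimal posterior contraction in such losses is delicate [11, 12]. We pass from tests to a prior by Nash's fixed point argument [15]. Fixed points were used earlier to construct priors whose credible sets have frequentist coverage [14, 8].

Two limitations should be stated. Our prior solves a finite system of inequalities but has no closed form, and we do not claim that it is practical or that the priors of [18] attain (1.3). Also, for $\log p\ll(\log k)^2$ our minimax bounds may differ by a factor of up to $(\log k)^{1/4}$.

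Sections 2 and 3 give notation and assumptions. Section 4 defines the prior. Section 5 states the results and proves the lower bound. Section 6 collects properties of column-sparse models, Section 7 constructs the tests, and Section 8 proves the upper bounds. Technical lemmas are proved in the Appendix.

## 2. Preliminaries

Throughout, $p\ge n\ge3$ and $\mathbf y=(y_1,\dots,y_n)$. We write $\|\cdot\|_2$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $s_{\min}$ for the smallest singular value. For $J\subset\{1,\dots,p\}$, $\mathbb R^J$ is the space of vectors supported on $J$, and $\Lambda_J$ is $\Lambda$ with its rows outside $J$ set to zero. The $j$th row of $\Lambda$ is $\lambda_j^T$, and the support of its $h$th column is $S_h$.

Let $\mathrm{TV}(\Sigma,\Sigma')$ be the total variation distance between $\mathrm N(0,\Sigma)$ and $\mathrm N(0,\Sigma')$, and put
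$$\delta(\Sigma,\Sigma')=\|\Sigma'^{-1/2}(\Sigma-\Sigma')\Sigma'^{-1/2}\|_F .$$
We use five known results, in which $C$ is an absolute constant.

**(F1)** [6, Theorem 1.1]. $\frac1{100}\min\{1,\delta(\Sigma,\Sigma')\}\le \mathrm{TV}(\Sigma,\Sigma')\le\frac32\delta(\Sigma,\Sigma')$.

**(F2)** [20, Theorem 5.39 and Remark 5.40]. Let $(u_i,v_i)\in\mathbb R^{q_1}\times\mathbb R^{q_2}$ be i.i.d. centered Gaussian pairs with $\|\mathrm{Cov}\,u_i\|_2\le\alpha^2$ and $\|\mathrm{Cov}\,v_i\|_2\le\beta^2$. If $q_1+q_2+x\le n$, then with probability at least $1-2e^{-x}$,
$$\Big\|n^{-1}\sum_{i=1}^n u_iv_i^T-\mathbb Eu_1v_1^T\Big\|_2\le C\alpha\beta\sqrt{(q_1+q_2+x)/n}.$$

**(F3)** [1, Lemma 8.1]. Let $X$ be noncentral $\chi^2$ with $D$ degrees of freedom and mean $D+\Delta$. Each of the events $X\ge D+\Delta+2\sqrt{(D+2\Delta)x}+2x$ and $X\le D+\Delta-2\sqrt{(D+2\Delta)x}$ has probability at most $e^{-x}$.

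**(F4)** [5, Chapters 2–4]. Over a countable class of sets of VC dimension at most $V\ge1$, the empirical measure of $n$ i.i.d. points is uniformly within $C\sqrt{(V+x)/n}$ of their law, with probability at least $1-e^{-x}$.

**(F5)** (Warren's bound; see [10]). If $L\ge v$, then $L$ polynomials of degree at most $D$ in $v$ real variables take at most $(8eDL/v)^v$ sign patterns.

## 3. Assumptions

Fix $\kappa\ge3$. Let $\mathcal C(s,k)$ be the class of matrices satisfying the following conditions.

**(C1)** $\Sigma=\Lambda\Lambda^T+\sigma^2I_p$, where $\sigma>0$ and $\Lambda\in\mathbb R^{p\times k}$ has at most $s$ nonzero entries in each column.

**(C2)** $\|\Sigma\|_2\le\kappa\,s_{\min}(\Lambda)^2$.

Call $(s,k)$ *admissible* if $sk\log p\le 2an$. Here $a>0$ is a small constant depending only on $\kappa$. From now on, constants $C$ may depend on $\kappa$ but never on $a$, which is chosen last. For admissible pairs $3sk<p$, so $\Sigma$ determines both $\sigma^2$ and the number of factors $k=k(\Sigma)$.

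For $\Sigma\in\mathcal C(s,k)$ and $c=\|\Sigma\|_2$, define
$$d=s\big(\log p+\sqrt{k\log p}+\sqrt k\log k\big),\qquad \varepsilon(\Sigma;s,x)^2=\frac{c^2(k+x)+c\sigma^2d}{n}.\tag{3.1}$$
Admissibility gives $\sqrt k\,d\le3sk\log p\le6an$.

These assumptions compare with earlier ones as follows.

- Assumptions (A0)–(A4) of [18] require (C1), the bounds $1\lesssim\sigma^2\le c\lesssim s$, the near orthogonality condition $\|\Lambda^T\Lambda/c-I\|_2=o(k\sqrt{\log k/n})$, and growth conditions that include $c^2k^3s\log p\log n/n\to0$. For large $n$ they imply (C2) with $\kappa=3$, as well as $sk\log p\le an$.
- The class of [9] is also contained in $\mathcal C(s,k)$ for a suitable $\kappa$.
- For the lower bound, fix $0<\sigma^2\le c$. Let $\mathcal C_0$ consist of the matrices (C1) with this $\sigma^2$ and with $\|\Lambda^T\Lambda/c-I\|_2\le\sqrt{k/n}$. If $k\le n/16$, then $\mathcal C_0\subset\mathcal C(s,k)$ and $\|\Sigma\|_2\asymp c$ on $\mathcal C_0$. If $k\to\infty$, its members satisfy the near orthogonality condition of [18].

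## 4. Prior distribution

The prior first draws a sparsity level and then a covariance matrix of that level. It has one tuning parameter $\rho\in[1,\log p]$.

The levels are the integers $l\ge0$ for which $(2^l,1)$ is admissible. They receive probabilities $w_l\propto e^{-\rho l}$. Let $\mathcal C_l^*$ be the set of matrices that have all eigenvalues in $[e^{-n},e^n]$ and belong to $\mathcal C(2^l,k)$ for some admissible $(2^l,k)$. This set is bounded. We can therefore fix a finite $\Theta_l\subset\mathcal C_l^*$ such that each member of $\mathcal C_l^*$ is within $e^{-n}p^{-3}$, in operator norm, of a member of $\Theta_l$ with the same number of factors.

A collection $\mu=(\mu_l)$ of probability vectors on the sets $\Theta_l$ defines a prior $\Pi_\mu=\sum_lw_l\mu_l$. Let $M_0=M_0(\kappa)$ be the constant of Theorem 7.1 below, and put $x_l=\rho(l+1)$. For $\Sigma\in\Theta_l$ define
$$B_l(\Sigma)=\big\{\Sigma':\ k(\Sigma')\ne k(\Sigma)\ \text{ or }\ \|\Sigma'-\Sigma\|_2>M_0\,\varepsilon(\Sigma;2^l,x_l)\big\},$$
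$$R_l(\mu,\Sigma)=\mathbb E_\Sigma\,\Pi_\mu\big(B_l(\Sigma)\mid\mathbf y\big),\qquad \bar R_l(\mu)=\sum_{\Sigma\in\Theta_l}\mu_l(\Sigma)R_l(\mu,\Sigma).$$
We choose $\mu$ so that, within each level, no matrix is treated worse than average.

**Lemma 4.1.** *There exists $\mu$ such that*
$$R_l(\mu,\Sigma)\le\bar R_l(\mu)\qquad\text{for all }l\text{ and all }\Sigma\in\Theta_l.\tag{4.1}$$

Our prior is $\Pi_n=\Pi_\mu$ for any solution of (4.1). It depends only on $n,p,\kappa$ and $\rho$. The posterior is the ordinary one, computed from the Gaussian likelihood of the whole sample.

## 5. Main results

In the next two theorems, $a$ and $M$ are positive constants depending only on $\kappa$.

**Theorem 5.1.** *Let $sk\log p\le an$, and let $\Sigma_0\in\mathcal C(s,k)$ have all its eigenvalues in $[e^{-n},e^n]$. Then, with $\varepsilon_n=\varepsilon(\Sigma_0;s,\rho\log 2s)$,*
$$\mathbb E_{\Sigma_0}\Pi_n\big(k(\Sigma)\ne k\ \text{ or }\ \|\Sigma-\Sigma_0\|_2>M\varepsilon_n\ \big|\ \mathbf y\big)\le Me^{-\rho}.$$

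Any choice $\rho\to\infty$ gives posterior contraction. Since $\rho\log2s\le d$ and $\sigma^2\le c$, we always have $\varepsilon_n\lesssim c\sqrt{(k+d)/n}$. This is $o\big(c\sqrt{sk\log p/n}\big)$ whenever $k\to\infty$, however slowly.

The term $\rho\log2s$ comes from adaptation to $s$. It is absent from the frequentist version.

**Theorem 5.2.** *Let $sk\log p\le an$ and $1\le x\le s\log p$. There is an estimator $\hat\Sigma$, not depending on $c$ or $\sigma$, such that for every $\Sigma\in\mathcal C(s,k)$,*
$$\mathbb P_\Sigma\big(\|\hat\Sigma-\Sigma\|_2>M\varepsilon(\Sigma;s,x)\big)\le Me^{-x}.$$

For fixed $x$ this rate is of order $\varepsilon_n^*$ when $\log p\gtrsim(\log k)^2$. It is never larger than a multiple of $(\log ek)^{1/4}\varepsilon_n^*$, because $\log k\le\log p$. Theorem 5.4 below gives the matching lower bound. In the setting of [18] we obtain the following replacement for (1.2).

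**Corollary 5.3.** *Assume (A0)–(A4) of [18] and $\log p\gtrsim(\log n)^2$. Take $\kappa=3$ and $\rho=\log n$. Then, for some constant $M'$,*
$$\mathbb E_{\Sigma_0}\Pi_n\big(\|\Sigma-\Sigma_0\|_2>M'\varepsilon_n^*\mid\mathbf y\big)=O(1/n).$$
*If $s\ge2$ and $k\to\infty$, no estimator and no posterior converges at a faster rate uniformly over this class.*

**Remark.** The results extend to the principal subspace. Let $P$ and $P_0$ project onto the ranges of $\Lambda$ and $\Lambda_0$, both of dimension $k$. By (C2) and Weyl's inequality,
$$\|P-P_0\|_2=\|(I-P)P_0\|_2\le\frac{\kappa}{c}\|\Lambda\Lambda^T-\Lambda_0\Lambda_0^T\|_2\le\frac{2\kappa}{c}\|\Sigma-\Sigma_0\|_2 .$$
In the setting of [9], with $p\ge n$, both losses therefore have rate $\sqrt{s\log p/n}$. This is the lower end of the range left open there.

### 5.1. A lower bound to the minimax rate

**Theorem 5.4.** *There are absolute constants $a_0,a_1>0$ with the following property. If $s\ge2$, $p\ge(sk)^2$, $sk\log p\le a_0n$ and $0<\sigma^2\le c$, then*
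$$\inf_{\hat\Sigma}\sup_{\Sigma\in\mathcal C_0}\mathbb P_\Sigma\big(\|\hat\Sigma-\Sigma\|_2\ge a_1\varepsilon_n^*\big)\ge\frac1{10}.$$

*Proof.* It suffices to treat the two terms of (1.3) separately. Taking $a_0$ small forces $n$ and $p$ to be large.

We use Assouad's argument in the following form. Suppose a prior involves independent uniform signs $\xi_1,\dots,\xi_m$. Suppose also that, for each $i$, the laws of the data given $\xi_i=1$ and given $\xi_i=-1$ are within $1/4$ in total variation. Any rule then guesses each sign wrongly with probability at least $3/8$. Consequently,
$$\mathbb P(\text{at least }m/4\text{ signs are guessed wrongly})\ge1/6.\tag{5.1}$$

*The term $c^2k/n$.* Take $m=k$ and $w=\xi/(16\sqrt n)\in\mathbb R^k$. Let the first $k$ rows of $\Lambda$ be $\sqrt c\,(I_k+e_kw^T)$, and let the others vanish. The columns have at most two nonzero entries, and $\|\Lambda^T\Lambda/c-I\|_2\le3\|w\|_2$, so $\Sigma\in\mathcal C_0$. The upper left block of $\Sigma$ is
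$$c\,(I+e_kw^T+we_k^T+\|w\|_2^2\,e_ke_k^T)+\sigma^2I\ \succeq\ cI/2,$$
and $\|w\|_2$ does not depend on $\xi$.

Changing one sign gives a matrix $\Sigma'$ with $\delta(\Sigma,\Sigma')\le1/(2\sqrt n)$. The Kullback–Leibler divergence between the two samples is at most $n\delta^2/2\le1/8$. By Pinsker's inequality, (5.1) applies.

The entry $\Sigma_{ik}$ depends only on $\xi_i$, and its two values differ by at least $c/(8\sqrt n)$. Guess $\xi_i$ by rounding $\hat\Sigma_{ik}$. By (5.1), with probability at least $1/6$ we have $\|\hat\Sigma-\Sigma\|_2^2\ge c^2k/(1024n)$.

*The term $c\sigma^2s(\log p+\sqrt{k\log p})/n$.* Set
$$(k_1,b,\theta^2)=\begin{cases}\big(k,\ \lceil\sqrt{k/\log p}\,\rceil,\ \log\frac54\big),&k\ge\log p,\\[2pt] \big(1,\ 1,\ \frac14\log p\big),&k<\log p.\end{cases}$$
Put $\nu=\sigma/(2\sqrt n)$, $\beta=\theta\nu$ and $\tau^2=\beta^2k_1/b$. In both cases
$$\tau^2\asymp\sigma^2(\log p+\sqrt{k\log p})/n .$$

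We construct a random $(p-k)\times k$ matrix $W$. Divide its rows into $m=\lfloor s/2\rfloor$ *layers*, each made of $b$ groups of $N=\lfloor(p-k)/(mb)\rfloor$ rows. Leftover rows are zero. In layer $i$, select one row uniformly from each group. Each of the first $k_1$ columns then chooses one of these $b$ rows uniformly and places the value $\beta$ there. Call the resulting block $W_i$, and let layer $i$ of $W$ be $\xi_iW_i$. All choices are independent.

Two lemmas are proved in the Appendix.

**Lemma 5.5.** *If $Z$ has independent standard normal entries, the laws of $W_i+\nu Z$ and $-W_i+\nu Z$ are within $1/4$ in total variation.*

**Lemma 5.6.** *There is a nonrandom positive definite $k\times k$ matrix $A$ with $A^2\succeq cI/2$ such that the loadings $\Lambda=\binom AW$ give $\Sigma\in\mathcal C_0$ with probability at least $1-4a_0$.*

Use these loadings, and reveal the $n\times k$ matrix $H$ of latent factors in (1.1) to the statistician. Given $H$, the first $k$ variables carry no information on $W$. The others equal $HW^T$ plus independent $\mathrm N(0,\sigma^2)$ noise.

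If $\|H\|_2\le2\sqrt n$, these data can be simulated from $W+\nu Z$. One forms $H(W+\nu Z)^T$ and adds to each column independent Gaussian noise with covariance $\sigma^2I_n-\nu^2HH^T\succeq0$. The layers are independent, so Lemma 5.5 shows that (5.1) holds conditionally on any such $H$.

Let $v\in\mathbb R^k$ have its first $k_1$ entries equal to $k_1^{-1/2}$ and the others zero. The vector $W_iv$ has nonnegative entries, at most $b$ of them nonzero, and they sum to $\beta\sqrt{k_1}$. Hence
$$W_iv\in K:=\{u:\ u\ge0,\ \|u\|_2\ge\tau\}.$$
The sets $K$ and $-K$ are at distance at least $\sqrt2\,\tau$.

The lower left block of $\Sigma$ is $WA$. So $\hat u=\hat\Sigma_{21}A^{-1}v$ satisfies
$$\|\hat u-Wv\|_2^2\le2\|\hat\Sigma-\Sigma\|_2^2/c .$$
Guess $\xi_i$ according to whether layer $i$ of $\hat u$ is nearer to $K$ or to $-K$. Each wrong guess contributes at least $\tau^2/2$ to the left side. Thus $\|\hat\Sigma-\Sigma\|_2^2\ge cm\tau^2/16$ and $\Sigma\in\mathcal C_0$ hold together with probability at least
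$$\tfrac16\,\mathbb P(\|H\|_2\le2\sqrt n)-4a_0\ge\tfrac1{10},$$
where the last step uses (F2) and $k\le a_0n$. Since $m\ge s/3$, the proof is complete. ∎

## 6. Some properties of column-sparse factor models

The proofs for this section are in the Appendix. The first lemma supplies preliminary estimates at a cost governed by the number of free loadings.

**Lemma 6.1.** *Let $\mathcal F$ be a set of matrices $\Lambda\Lambda^T+\sigma^2I_q$ with $\sigma>0$ and $\Lambda\in\mathbb R^{q\times k}$. Suppose the support of each $\Lambda$ lies in one of $N$ given sets of at most $m\ge1$ entries. There is an estimator $\tilde\Sigma\in\mathcal F$ such that, for all $\Sigma\in\mathcal F$ and $x\ge1$, with $\mathbb P_\Sigma$-probability at least $1-e^{-x}$,*
$$\mathrm{TV}(\Sigma,\tilde\Sigma)\le C\sqrt{\{m\log(ek)+\log N+x\}/n}.$$

By (F1), the same bound holds for $\delta(\Sigma,\tilde\Sigma)$ and $\delta(\tilde\Sigma,\Sigma)$ once the right side is below $1/100$. The next lemma turns this into a statement about the loadings.

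**Lemma 6.2.** *Let $\Sigma=\Lambda\Lambda^T+\sigma^2I_q$ and $\Sigma'=\Lambda'\Lambda'^T+\sigma'^2I_q$, where $\Lambda$ and $\Lambda'$ have $k<q$ and $k'<q$ columns. Suppose that $\|\Sigma\|_2\le Ks_{\min}(\Lambda)^2$ and $\delta=\delta(\Sigma,\Sigma')\le1/(8K)$. Let $Q$ project onto the orthogonal complement of the range of $\Lambda'$. Then $k\le k'$ and $\|Q\Lambda\|_F\le3\sqrt K\,\sigma\delta$.*

**Lemma 6.3.** *There is a statistic $\hat k$ such that $\mathbb P_\Sigma(\hat k\ne k)\le e^{-2an}$ for every admissible $(s,k)$ and every $\Sigma\in\mathcal C(s,k)$.*

The last lemma contains the two consequences of column sparsity that are responsible for the gain over row sparsity.

**Lemma 6.4.** *Suppose each column of $\Lambda$ has at most $s$ nonzero entries, and let $J\subset\{1,\dots,p\}$.*

*(a) $\|\Lambda_{J^c}\|_2^2\le\max_h\|\Lambda_{S_h\setminus J}\|_F^2$.*

*(b) For every $p\times p$ matrix $Q$, every $u\in\mathbb R^k$ and every integer $r\ge1$, there is $g\in\mathbb R^J$ with at most $rs$ nonzero entries such that*
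$$\|Q\Lambda_Ju-Qg\|_2\le r^{-1/2}\|u\|_2\|Q\Lambda_J\|_F .$$

## 7. Construction of test functions

We construct one test for each covariance matrix, in such a way that two distant matrices are never both accepted.

**Theorem 7.1.** *Let $(s,k)$ be admissible and $1\le x\le s\log p$. There are tests $\phi_\Sigma(\mathbf y)\in\{0,1\}$, indexed by $\Sigma\in\mathcal C(s,k)$, and a constant $M_0=M_0(\kappa)$ such that:*

*(a) $\mathbb E_\Sigma\phi_\Sigma\le Ce^{-x}$ for all $\Sigma\in\mathcal C(s,k)$;*

*(b) if $\phi_{\Sigma_1}(\mathbf y)=\phi_{\Sigma_2}(\mathbf y)=0$ for some $\mathbf y$, then $\|\Sigma_1-\Sigma_2\|_2\le M_0\,\varepsilon(\Sigma_1;s,x)$.*

*Proof.* Take four disjoint blocks of $n_1=\lfloor n/4\rfloor$ observations. From them we compute the following statistics, none of which depends on the matrix being tested.

1. Apply Lemma 6.1 to the first block with $\mathcal F=\mathcal C(s,k)$. Let $\tilde U\in\mathbb R^{p\times k}$ be an orthonormal basis for the range of the fitted loadings. Let $J_0$ be a set of $sk$ indices containing the nonzero rows of $\tilde U$.

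2. Let $Y$ be the $n_1\times p$ data matrix of the second block. Put $X=Y\tilde U$, $V=X(X^TX)^{-1/2}$ and $\chi_j=\|V^TYe_j\|_2^2$. Form $J$ by adding to $J_0$ the $2sk$ indices $j\notin J_0$ with the largest $\chi_j$. Then $|J|=3sk<p$. Let $j_0$ be the first index outside $J$.

3. Apply Lemma 6.1 to the coordinates $J$ of the third block. Here $\mathcal F$ consists of all matrices of the form (C1) on $\mathbb R^J$ whose loadings have rank $k$. Let $U\in\mathbb R^{p\times k}$ be an orthonormal basis for the range of the fitted loadings, extended by zero outside $J$. Put $Q=I_p-UU^T$.

4. Let $\hat S=n_1^{-1}\sum y_iy_i^T$, the sum running over the fourth block.

Put $r=\lceil\sqrt k\rceil$. Let $\mathcal T$ be the family of subsets of $J$ with at most $2rs$ elements. For $T\in\mathcal T$, let $P_T$ be the orthogonal projection onto $Q\mathbb R^T$.

Given $\Sigma=\Lambda\Lambda^T+\sigma^2I\in\mathcal C(s,k)$ with $c=\|\Sigma\|_2$, set $\phi_\Sigma=0$ if and only if all of the following hold:
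$$\begin{aligned}
&\text{(T1)}& \|\Lambda_{J^c}\|_2^2&\le C_0\,\sigma^2d/n,\\
&\text{(T2)}& \|Q\Lambda_J\|_F^2&\le C_0\,\sigma^2\sqrt k\,d/n,\\
&\text{(T3)}& \|U^T(\hat S-\Sigma)U\|_2^2&\le C_0\,c^2(k+x)/n,\\
&\text{(T4)}& \max_{T\in\mathcal T}\|P_T(\hat S-\Sigma)U\|_2^2&\le C_0\,c\sigma^2(k+d)/n,\\
&\text{(T5)}& |\hat S_{j_0j_0}-\sigma^2|^2&\le C_0\,\sigma^4d/n.
\end{aligned}$$
Here $C_0=C_0(\kappa)$ is large enough to dominate the constants found in the proof of (a).

Since $\sqrt k\,d\le6an$, conditions (T1) and (T2) imply $\|Q\Lambda\|_2^2\le\sigma^2/(2\kappa)$ when $a$ is small. Together with (C2), this gives
$$\|Q\Sigma Q\|_2\le2\sigma^2,\qquad s_{\min}(U^T\Lambda)^2\ge c/(2\kappa).\tag{7.1}$$

**Proof of (a).** Let $\Sigma$ be the true matrix. Each step below is conditional on the earlier blocks, and fails with probability at most $Ce^{-x}$ if the earlier steps succeed.

*First block.* Lemma 6.1 applies with $m=sk$ and $N\le p^{sk}$, and gives $\delta(\Sigma,\tilde\Sigma)\le C\sqrt a$. By Lemma 6.2, $\|(I-\tilde U\tilde U^T)\Lambda\|_F^2\le Ca\sigma^2$. Hence
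$$s_{\min}(\tilde U^T\Lambda)^2\ge c/(2\kappa).$$

*Second block.* Write $Y=H\Lambda^T+\sigma Z$, where $H$ and $Z$ are independent standard Gaussian matrices. By (F2),
$$\|X^TX\|_2\le2cn_1,\qquad \|X^TH/n_1-\tilde U^T\Lambda\|_2\le C\sqrt{ac}.$$
Since $V^TH=(X^TX)^{-1/2}X^TH$, it follows that
$$s_{\min}(V^TH)^2\ge n_1/(16\kappa).\tag{7.2}$$

Condition also on $H$ and on the columns of $Z$ in $J_0$. This fixes $V$. The vectors $V^TYe_j$, $j\notin J_0$, are then independent with laws $\mathrm N_k(V^TH\lambda_j,\sigma^2I)$. For $T\subset J_0^c$, the variable $\chi_T=\sigma^{-2}\sum_{j\in T}\chi_j$ is therefore noncentral $\chi^2$ with $k|T|$ degrees of freedom. By (7.2), its noncentrality satisfies
$$\Delta_T=\sigma^{-2}\sum_{j\in T}\|V^TH\lambda_j\|_2^2\ge\frac{n_1\|\Lambda_T\|_F^2}{16\kappa\sigma^2}.$$

There are at most $p^s$ nonempty sets $T$ with $|T|\le s$. Apply (F3) to each of them, with $t=2s\log p$ in place of $x$. With probability at least $1-2e^{-x}$, all such sets satisfy
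$$\chi_T\ge k|T|+\Delta_T/2-2\sqrt{skt}-4t,$$
and those with $\Lambda_T=0$ also satisfy
$$\chi_T\le k|T|+2\sqrt{skt}+2t .$$

Fix $h$ and take $T=S_h\setminus J$, which we may assume nonempty. At most $sk$ rows of $\Lambda$ are nonzero, so $J\setminus J_0$ contains a set $T'$ with $|T'|=|T|$ and $\Lambda_{T'}=0$. The selection rule gives $\chi_T\le\chi_{T'}$. Therefore
$$\Delta_T\le8\sqrt{skt}+12t\le Cd.$$
Thus $\|\Lambda_{S_h\setminus J}\|_F^2\le C\sigma^2d/n$ for every $h$, and Lemma 6.4(a) yields (T1).

*Third block.* By (T1), $s_{\min}(\Lambda_J)^2\ge c/(2\kappa)$. In particular, the true covariance of the coordinates $J$ belongs to the family used in step 3. For that family, $m=sk$ and $N\le\binom{3sk}{s}^k\le(3ek)^{sk}$. Lemma 6.1 and (F1) give
$$\delta^2\le C\{sk\log(ek)+x\}/n\le C\sqrt k\,d/n .$$
Lemma 6.2 with $K=2\kappa$ yields (T2). In particular, (7.1) holds.

*Fourth block.* Condition (T3) is (F2) applied to $U^Ty_i$.

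For (T4), apply (F2) to the pair $(P_Ty_i,U^Ty_i)$. The first component lies in a space of dimension at most $2rs\le4d$, and its covariance has norm at most $2\sigma^2$ by (7.1). Each $T\in\mathcal T$ is a union of $2r$ subsets of $J$ of size at most $s$. Hence
$$\log|\mathcal T|\le2rs\log(3ek)\le Cd .$$
Since $x\le d$, a union bound gives (T4).

Finally, (T1) implies $0\le\Sigma_{j_0j_0}-\sigma^2\le C\sigma^2d/n$. Applying (F2) to coordinate $j_0$ gives (T5).

**Proof of (b).** Suppose that $\Sigma_1$ and $\Sigma_2$ both satisfy (T1)–(T5), and use subscripts for their parameters.

By (T5), $\sigma_1^2\asymp\sigma_2^2$. By (T3) and (7.1), $\|U^T\hat SU\|_2\asymp c_i$ for $i=1,2$, so $c_1\asymp c_2$. Hence $\varepsilon(\Sigma_2;s,x)$ is comparable to $\varepsilon:=\varepsilon(\Sigma_1;s,x)$. Put $L_i=\Lambda_i\Lambda_i^T$. Conditions (T5) and (T3) give
$$|\sigma_1^2-\sigma_2^2|\le C\varepsilon,\qquad\|U^T(L_1-L_2)U\|_2\le C\varepsilon.\tag{7.3}$$

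The main step is to bound $Q(L_1-L_2)U$. Fix a unit vector $v\in\mathbb R^k$, and put $u_i=\Lambda_i^TUv$, so that $\|u_i\|_2^2\le c_i$. We have
$$QL_iUv=Q(\Lambda_i)_Ju_i+Q(\Lambda_i)_{J^c}u_i .$$
Apply Lemma 6.4(b) and (T2) to the first term, and (T1) to the second. We obtain $g_i\in\mathbb R^J$, with at most $rs$ nonzero entries, such that
$$\|QL_iUv-Qg_i\|_2\le\sqrt{c_i}\left\{\Big(\frac{C_0\sigma_i^2\sqrt k\,d}{rn}\Big)^{1/2}+\Big(\frac{C_0\sigma_i^2d}{n}\Big)^{1/2}\right\}\le C\varepsilon .$$

Let $T\in\mathcal T$ be the union of the supports of $g_1$ and $g_2$, and let $w=Q(L_1-L_2)Uv$. The last display shows that $w$ is within $C\varepsilon$ of $Q\mathbb R^T$. That is, $\|w-P_Tw\|_2\le C\varepsilon$. Since $P_TQ=P_T$ and $P_TU=0$,
$$P_Tw=P_T(\Sigma_1-\hat S)Uv+P_T(\hat S-\Sigma_2)Uv ,$$
which has norm at most $C\varepsilon$ by (T4). As $v$ was arbitrary, combining this with (7.3) gives
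$$\|(L_1-L_2)U\|_2\le C\varepsilon.\tag{7.4}$$

It remains to recover $L_i$ from $G_i=L_iU$. Put $A_i=U^TL_iU$. By (7.1), the square matrix $U^T\Lambda_i$ is invertible. So $L_i=G_iA_i^{-1}G_i^T$, with $\|G_i\|_2\le c_i$ and $\|A_i^{-1}\|_2\le2\kappa/c_i$. Now
$$L_1-L_2=(G_1-G_2)A_1^{-1}G_1^T+G_2A_1^{-1}(A_2-A_1)A_2^{-1}G_1^T+G_2A_2^{-1}(G_1-G_2)^T.$$
By (7.3) and (7.4), each term has norm at most $C\varepsilon$. Adding the bound on $|\sigma_1^2-\sigma_2^2|$ proves (b). ∎

## 8. Proof of the main results

### 8.1. Proof of Theorem 5.1

We first show that, for every $\mu$ and every level $l$,
$$\bar R_l(\mu)\le Ce^{-\rho}.\tag{8.1}$$

Draw a level and a matrix $(I,\Sigma)$ from the prior $\Pi_\mu$. Draw $\mathbf y$ from $\mathbb P_\Sigma$, and then draw $(I',\Sigma')$ from the posterior given $\mathbf y$. The triples $(I,\Sigma,\mathbf y)$ and $(I',\Sigma',\mathbf y)$ have the same law, and
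$$w_l\bar R_l(\mu)=\mathbb P\big(I=l,\ \Sigma'\in B_l(\Sigma)\big).$$

We have $1\le x_l\le2^l\log p\le2an$. For each $k$ such that $(2^l,k)$ is admissible, take the tests of Theorem 7.1 with parameters $(2^l,k,x_l)$. Call a triple $(I,\Sigma,\mathbf y)$ *regular* if:

- $I\le l$;
- $\hat k(\mathbf y)=k(\Sigma)$, with $\hat k$ from Lemma 6.3;
- $\phi_\Sigma(\mathbf y)=0$, in case $(2^l,k(\Sigma))$ is admissible.

The last condition makes sense because $I\le l$ implies $\Sigma\in\mathcal C(2^l,k(\Sigma))$. By Lemma 6.3 and Theorem 7.1(a), a triple fails to be regular with probability at most
$$\sum_{i>l}w_i+e^{-2an}+Ce^{-x_l}\le Cw_le^{-\rho}.$$
Here we used $w_l\ge(1-e^{-1})e^{-\rho l}$.

Suppose that $I=l$ and that both triples are regular. Then $k(\Sigma')=\hat k=k(\Sigma)$, and the pair $(2^l,k(\Sigma))$ is admissible because $\Sigma\in\Theta_l$. Both matrices are therefore accepted by the same family of tests. Theorem 7.1(b) gives $\Sigma'\notin B_l(\Sigma)$. This proves (8.1).

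For the prior $\Pi_n$, condition (4.1) converts this average bound into a uniform one:
$$\mathbb E_\Sigma\Pi_n\big(B_l(\Sigma)\mid\mathbf y\big)\le Ce^{-\rho}\qquad\text{for all }l\text{ and all }\Sigma\in\Theta_l.\tag{8.2}$$

Now let $\Sigma_0$ be as in the theorem, and choose $l$ with $s\le2^l<2s$. Then $(2^l,k)$ is admissible, so $\Sigma_0\in\mathcal C_l^*$. Choose $\Sigma_*\in\Theta_l$ with $k$ factors and $\|\Sigma_*-\Sigma_0\|_2\le e^{-n}p^{-3}$.

By (F1), the laws of $\mathbf y$ under $\Sigma_0$ and $\Sigma_*$ differ in total variation by at most $\frac32np^{-5/2}\le2e^{-\rho}$. Also $\|\Sigma_*-\Sigma_0\|_2\le\varepsilon_n$. Finally, $\varepsilon(\Sigma_*;2^l,x_l)\le C\varepsilon_n$, because $x_l\le C\rho\log2s$. For $M$ large, the set in the theorem is thus contained in $B_l(\Sigma_*)$. Applying (8.2) at $\Sigma_*$ completes the proof. ∎

### 8.2. Proof of Theorem 5.2

Fix a dense sequence in $\mathcal C(s,k)$. Let $\hat\Sigma$ be its first member accepted by the tests of Theorem 7.1, or $I_p$ if there is none.

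Given $\Sigma$, choose a member $\Sigma_*$ of the sequence so close to $\Sigma$ that the laws of $\mathbf y$ differ by at most $e^{-x}$, that $\|\Sigma_*-\Sigma\|_2\le\varepsilon(\Sigma;s,x)$, and that $\varepsilon(\Sigma_*;s,x)\le2\varepsilon(\Sigma;s,x)$. With $\mathbb P_\Sigma$-probability at least $1-Ce^{-x}$, the matrix $\Sigma_*$ is accepted. On that event, Theorem 7.1(b) gives $\|\hat\Sigma-\Sigma\|_2\le(2M_0+1)\varepsilon(\Sigma;s,x)$. ∎

### 8.3. Proof of Corollary 5.3

By Section 3, Theorem 5.1 applies for large $n$. We have $\log k\le\log n\lesssim\sqrt{\log p}$. Since $c\lesssim s\sigma^2$, we also have
$$c^2\rho\log2s\lesssim c\sigma^2s(\log n)^2\lesssim c\sigma^2s\log p .$$
Hence $\varepsilon_n\asymp\varepsilon_n^*$.

Eventually $p\ge n^2\ge(sk)^2$, so Theorem 5.4 applies. For $k\to\infty$, the class $\mathcal C_0$ is contained in that of [18]. This excludes faster estimators. It also excludes faster posteriors. Indeed, if a ball of radius $t$ around the truth has posterior mass above $1/2$, then the center of any other ball of radius $t$ with mass above $1/2$ is within $2t$ of the truth. ∎

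## Appendix

**Proof of Lemma 4.1.** Gaussian densities are positive, so $R_l(\mu,\Sigma)$ is continuous in $\mu$ by dominated convergence. Put
$$g_l(\Sigma)=\{R_l(\mu,\Sigma)-\bar R_l(\mu)\}_+,\qquad \gamma_l=\sum_{\Sigma\in\Theta_l}g_l(\Sigma).$$
The map $\mu_l\mapsto(\mu_l+g_l)/(1+\gamma_l)$ sends a finite product of simplices continuously into itself. By Brouwer's theorem it has a fixed point, at which $g_l=\gamma_l\mu_l$. Some $\Sigma$ in the support of $\mu_l$ has $R_l(\mu,\Sigma)\le\bar R_l(\mu)$, and hence $g_l(\Sigma)=0$. So $\gamma_l=0$ for every $l$, which is (4.1). ∎

**Proof of Lemma 5.5.** Let $\chi^2$ be the chi-square divergence of the law of $W_i+\nu Z$ from that of $\nu Z$. If $W_i'$ is an independent copy of $W_i$, then
$$1+\chi^2=\mathbb E\exp\{\langle W_i,W_i'\rangle/\nu^2\}=\mathbb Ee^{\theta^2D},$$
where $D$ counts the columns whose nonzero entry is in the same row in both copies.

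Let $O$ count the groups in which both copies select the same row. Then $O\sim\mathrm{Bin}(b,1/N)$, and given $O$ we have $D\sim\mathrm{Bin}(k_1,O/b^2)$. If $k\ge\log p$, then $k/b^2\le\log p$, and
$$\mathbb E(e^{\theta^2D}\mid O)=\{1+O/(4b^2)\}^k\le p^{O/4}.$$
If $k<\log p$, then $D=O$ and the bound $p^{O/4}$ holds with equality.

Since $sb\le sk\le\sqrt p$ and $b^2\le4k$, we have $N\ge p/(sb)$ and $b/N\le4p^{-1/2}$. Therefore
$$1+\chi^2\le(1+p^{1/4}/N)^b\le\exp(4p^{-1/4}).$$
By symmetry and the triangle inequality, the total variation distance in the lemma is at most $\sqrt{\chi^2}$. This is at most $1/4$ for large $p$. ∎

**Proof of Lemma 5.6.** The matrix $\Gamma=\mathbb EW^TW$ vanishes outside its leading $k_1\times k_1$ block. That block equals $m\beta^2\{(1-1/b)I+\mathbf 1\mathbf 1^T/b\}$. Hence
$$\|\Gamma\|_2\le s\tau^2\le\frac{cs\max\{\log p,\sqrt{k\log p}\}}{16n}\le\frac c2 .$$

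If $k_1\le s/2$, take $A=(cI-\Gamma)^{1/2}$. Its columns have at most $k_1$ nonzero entries, and $A^2+\Gamma=cI$.

If $k_1>s/2$, take $A=\sqrt c\,I$. In this case $k_1=k\ge\log p$ and $s^2\log p\le2sk\log p\le2a_0n$. The display then gives $\|\Gamma\|_2\le\frac c2\sqrt{k/n}$.

In both cases the columns of $\Lambda$ have at most $s$ nonzero entries, and
$$\|\Lambda^T\Lambda-cI\|_2\le\tfrac c2\sqrt{k/n}+\|W^TW-\Gamma\|_F .$$
If $k<\log p$, then $W^TW=\Gamma$. Otherwise $\beta^2\le c/n$, the diagonal of $W^TW$ is constant, and each off-diagonal entry is $\beta^2$ times a $\mathrm{Bin}(m,1/b)$ variable. So
$$\mathbb E\|W^TW-\Gamma\|_F^2\le k^2m\beta^4\le a_0c^2k/n .$$
Markov's inequality completes the proof. ∎

**Proof of Lemma 6.1.** Let $\mathcal F_0$ be a countable dense subset of $\mathcal F$, and write $f_\Sigma$ for the normal density. Let $\mathcal A$ consist of the sets $\{f_{\Sigma_1}>f_{\Sigma_2}\}$ with $\Sigma_1,\Sigma_2\in\mathcal F_0$. By continuity, the total variation distance between any two members of $\mathcal F$ equals the largest discrepancy of their laws over $\mathcal A$.

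Let $\tilde\Sigma$ be the first member of $\mathcal F_0$ that minimizes, to within $1/n$, the discrepancy over $\mathcal A$ from the empirical measure $\mathbb P_n$. The triangle inequality gives
$$\mathrm{TV}(\Sigma,\tilde\Sigma)\le2\sup_{A\in\mathcal A}|\mathbb P_n(A)-\mathbb P_\Sigma(y_1\in A)|+1/n .$$
By (F4), it remains to bound the VC dimension of $\mathcal A$.

Each set has the form $\{y:y^T(\Sigma_2^{-1}-\Sigma_1^{-1})y>t\}$. Also
$$\Sigma^{-1}=\sigma^{-2}\{I-\Lambda(\sigma^2I_k+\Lambda^T\Lambda)^{-1}\Lambda^T\}.$$
Multiply the inequality by the positive quantity $\prod_{i=1}^2\sigma_i^2\det(\sigma_i^2I_k+\Lambda_i^T\Lambda_i)$. For fixed $y$ and fixed supports, it becomes a polynomial inequality of degree at most $4k+5$. Its variables are the free loadings, $\sigma_1$, $\sigma_2$ and $t$, and there are at most $v=2m+3$ of them.

If $\mathcal A$ shatters $L\ge v$ points, (F5) gives $2^L\le N^2\{8e(4k+5)L/v\}^v$. Hence $L\le C\{m\log(ek)+\log N\}$. ∎

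**Proof of Lemma 6.2.** Put $c=\|\Sigma\|_2$ and $P=I-Q$. We have $(1-\delta)\Sigma'\preceq\Sigma\preceq(1+\delta)\Sigma'$. Comparing extreme eigenvalues gives $(1-\delta)\sigma'^2\le\sigma^2$ and $\|\Sigma'\|_2\le2c$. In particular, $\sigma'^2\le2\sigma^2$.

Since $Q\Sigma'Q=\sigma'^2Q$,
$$\|Q\Lambda\|_2^2\le(1+\delta)\sigma'^2-\sigma^2\le4\delta\sigma^2\le c/(2K).$$
Thus $s_{\min}(P\Lambda)^2\ge c/(2K)$, which implies $k\le k'$. Finally, $Q\Lambda\Lambda^TP=Q(\Sigma-\Sigma')P$, so
$$\sqrt{c/(2K)}\,\|Q\Lambda\|_F\le\|Q\Lambda\Lambda^TP\|_F\le\|Q\Sigma'^{1/2}\|_2\,\delta\,\|\Sigma'^{1/2}\|_2\le2\sigma\sqrt c\,\delta .\qquad ∎$$

**Proof of Lemma 6.3.** Let $\mathcal F$ be the union of all admissible classes, and put $m=\lfloor2an/\log p\rfloor$. After adding zero columns, every loading matrix has $m$ columns and at most $m$ nonzero entries. Lemma 6.1 applies with $N\le p^{2m}$ and $x=2an$. With probability at least $1-e^{-2an}$, both $\delta(\Sigma,\tilde\Sigma)$ and $\delta(\tilde\Sigma,\Sigma)$ are at most $C\sqrt a\le1/(8\kappa)$. Applying Lemma 6.2 in both directions, to the loadings without the added columns, gives $k(\tilde\Sigma)=k$. Take $\hat k=k(\tilde\Sigma)$. ∎

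**Proof of Lemma 6.4.** (a) For a unit vector $u$, the Cauchy–Schwarz inequality on the support of each row gives
$$\|\Lambda_{J^c}u\|_2^2\le\sum_{j\notin J}\|\lambda_j\|_2^2\sum_{h:\,j\in S_h}u_h^2=\sum_hu_h^2\,\|\Lambda_{S_h\setminus J}\|_F^2 .$$

(b) Assume $u\ne0$. Choose $h$ with probability $u_h^2/\|u\|_2^2$, and put $\zeta=\|u\|_2^2\,\Lambda_Je_h/u_h$. Then $\mathbb E\zeta=\Lambda_Ju$ and $\mathbb E\|Q\zeta\|_2^2\le\|u\|_2^2\|Q\Lambda_J\|_F^2$. The average $g$ of $r$ independent copies of $\zeta$ lies in $\mathbb R^J$ and has at most $rs$ nonzero entries. It satisfies
$$\mathbb E\|Q\Lambda_Ju-Qg\|_2^2\le\|u\|_2^2\|Q\Lambda_J\|_F^2/r .$$
Some realization therefore satisfies the stated bound. ∎
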